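# Smooth representations of the twisted Heisenberg–Virasoro algebra at level zero

Claude

*Autonomous unpublished manuscript*

*Abstract.* We describe the categories of smooth modules for the twisted Heisenberg–Virasoro algebra at level zero, with $c_{LI}\ne0$. A smooth module of finite length splits according to the order of the pole of the Heisenberg field, and the modules of each order form a category isomorphic to a category of free field modules. In particular, the blocks that contain reducible Verma modules are governed by the four-dimensional oscillator Lie algebra.

## Introduction.

This paper is concerned with representations of the twisted Heisenberg–Virasoro algebra $\mathcal L$ in which the Heisenberg subalgebra acts by commuting operators. These are the representations of level zero. We assume throughout that the twisting central element acts by a scalar $c_{LI}\neq0$.

Highest weight modules of non-zero level were described by Arbarello, De Concini, Kac and Procesi [ACKP]. Level zero was settled by Billig [B]. The Verma module of highest weight $(h,h_I)$ is reducible exactly when $h_I/c_{LI}-1=\pm p$ for a positive integer $p$. Its maximal submodule is then generated by one singular vector of degree $p$.

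Adamović and Radobolja [AR1], [AR2] realized $\mathcal L$ in terms of a Heisenberg algebra of rank two. They found explicit singular vectors and constructed families of logarithmic modules. Irreducible smooth (restricted) modules of level zero were described by Chen and Guo [CG] and by Gao [G], using induction from solvable Lie algebras. Those of non-zero level were classified by Tan, Yao and Zhao [TYZ].

These results concern irreducible modules and particular indecomposable ones. Our aim is to determine the categories themselves, with all their objects and morphisms.

Billig's proof rests on an infinite family of three-dimensional Heisenberg subalgebras of $\mathcal L$, at most one of which acts degenerately. These subalgebras do not commute with each other. Our main result (Theorem 1) gives an invertible non-linear change of generators that makes them commute. It is valid on every smooth module where the positive Heisenberg modes are locally nilpotent, with no condition on $L(0)$ or $I(0)$. When the Heisenberg field has a pole of higher order, we prove that the realization of [AR1] can itself be inverted. Together, the two cases account for all smooth modules of finite length.

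In Section 3 we specialize to highest weight theory. We recover the theorem of [B] without the determinant formula and compute all extensions between irreducible highest weight modules. We also identify the non-semisimple blocks of category $\mathcal O$ with module categories of a preprojective algebra. Finally, we classify the irreducible modules with a locally nilpotent action of $\mathcal L_+$. Some of them are not highest weight modules, contrary to a statement in [MZ].

All vector spaces are complex, and $\mathbb N=\{1,2,\dots\}$.

## 1. Twisted Heisenberg–Virasoro algebra and free fields.

The Lie algebra $\mathcal L$ has basis $L(n),I(n)$ $(n\in\mathbb Z)$, $C_L,C_{LI},C_I$. The last three elements are central, and

$$[L(n),L(m)]=(n-m)L(n+m)+\delta_{n,-m}\frac{n^3-n}{12}C_L,\tag{1.1}$$

$$[L(n),I(m)]=-mI(n+m)-\delta_{n,-m}(n^2+n)C_{LI},\tag{1.2}$$

$$[I(n),I(m)]=n\delta_{n,-m}C_I.\tag{1.3}$$

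Setting $\deg L(n)=\deg I(n)=n$ gives a decomposition $\mathcal L=\mathcal L_-\oplus\mathcal L_0\oplus\mathcal L_+$. We write $U_n(\cdot)$ for the component of degree $n$ of an enveloping algebra. A module over a graded Lie algebra is *smooth* if each vector is killed by all elements of the Lie algebra of sufficiently large degree.

Fix $c_L\in\mathbb C$ and $c_{LI}\neq0$. Let $\mathcal S$ be the category of smooth $\mathcal L$ modules on which $C_L,C_{LI},C_I$ act as $c_L,c_{LI},0$. On such a module the operators

$$J(n)=I(n)/c_{LI}-\delta_{n,0}$$

commute with each other, and (1.2) becomes

$$[L(n),J(m)]=-mJ(n+m)-\delta_{n,-m}n^2.\tag{1.4}$$

For $k\ge0$, let $\mathcal S_k$ be the full subcategory of $\mathcal S$ defined by two conditions:

- $J(n)$ is locally nilpotent for every $n>k$;
- if $k\geq1$, then $J(k)$ is bijective.

The Verma module $M(h,h_I)$ is induced from the vector $\mathbf 1$ with $\mathcal L_+\mathbf 1=0$, $L(0)\mathbf 1=h\mathbf 1$ and $I(0)\mathbf 1=h_I\mathbf 1$. It belongs to $\mathcal S_0$, as does its irreducible quotient $L(h,h_I)$.

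We shall compare $\mathcal L$ with two simpler Lie algebras. The first, $\mathcal A$, has basis $\beta_n,\gamma_n$ $(n\neq0)$, $D,Z,K$. Its non-zero brackets are

$$[\beta_n,\gamma_{-n}]=nK-Z,\qquad [D,\beta_n]=-n\beta_n,\qquad [D,\gamma_n]=-n\gamma_n.\tag{1.5}$$

The second is the Heisenberg algebra $\mathcal H$ of rank two. It has basis $\beta_n,\gamma_n$ $(n\in\mathbb Z)$, $K$, and its non-zero brackets are

$$[\beta_n,\gamma_{-n}]=nK.\tag{1.6}$$

In both algebras $\deg\beta_n=\deg\gamma_n=n$, and the other basis elements have degree $0$. The element $K$ will always act as $1$.

Let $\mathcal F_0$ be the category of smooth $\mathcal A$ modules on which $\gamma_n$ is locally nilpotent for all $n>0$. For $k\ge1$, let $\mathcal F_k$ be the category of smooth $\mathcal H$ modules on which $\gamma_k$ is bijective and $\gamma_n$ is locally nilpotent for all $n>k$.

The normally ordered product ${:}\gamma_i\beta_j{:}$ means $\gamma_i\beta_j$ for $j\ge0$ and $\beta_j\gamma_i$ for $j<0$.

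## 2. Structure of the smooth $\mathcal L$ modules at level zero.

**Theorem 1.** *Let $c_I=0$ and $c_{LI}\ne0$.*

*(a) There is an isomorphism of categories $\Phi_0:\mathcal F_0\to\mathcal S_0$ which is the identity on the underlying vector spaces and linear maps. Under it $L(0)=D$, $J(0)=Z$, and*

$$U_n(\mathcal L)\,w=U_n(\mathcal A)\,w$$

*for every vector $w$ and every $n\in\mathbb Z$.*

*(b) For each $k\geq1$ there is an isomorphism of categories $\Phi_k:\mathcal F_k\to\mathcal S_k$ which is the identity on the underlying vector spaces and linear maps. Under it $J(n)=\gamma_n$ for all $n$.*

*(c) Every module of finite length in $\mathcal S$ has a unique decomposition $\bigoplus_{k\ge0}W_k$ with $W_k\in\mathcal S_k$. Homomorphisms between such modules respect these decompositions.*

**Proof.** We prove (a) and (b) together. The functor $\Phi_k$ is given by explicit formulas, and the difficulty is to invert them. The formulas express the $L(n)$ linearly in the $\beta_j$ through an infinite matrix with commuting entries. We invert this matrix modulo a suitable ideal. Reordering the resulting sums produces correction terms, and an auxiliary grading shows that they vanish on a family of universal modules. Part (c) is proved separately, in Lemmas 8–10.

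First we reduce (a) and (b) to the case $c_L=2$. The substitution

$$L(n)\mapsto L(n)+\kappa(n+1)I(n)/c_{LI}$$

preserves (1.1)–(1.3) at level zero, except that $c_L$ becomes $c_L+24\kappa$. It preserves the grading and the conditions defining $\mathcal S_k$. Its effect on $L(0)$ is matched by the automorphism $D\mapsto D+\kappa(Z+K)$ of $\mathcal A$. So we assume $c_L=2$ until (a) and (b) are proved.

Fix $k\geq 0$ and introduce two commutative algebras:

$$R=\mathbb C[Z,\gamma_m\mid m\ne0],\qquad R'=\mathbb C[J(m)\mid m\in\mathbb Z]\qquad(k=0),$$

$$R=\mathbb C[\gamma_k^{-1},\gamma_m\mid m\in\mathbb Z],\qquad R'=\mathbb C[J(k)^{-1},J(m)\mid m\in\mathbb Z]\qquad(k\ge1).$$

When $k=0$ we put $\gamma_0=1$. Thus $\gamma_k$ is invertible in both cases. Grade these algebras by *weight*:

$$\operatorname{wt}\gamma_m=\operatorname{wt}J(m)=m-k,\qquad\operatorname{wt}Z=0.$$

We say that an element has weight $\ge r$ if all its homogeneous components do. By (1.4), $\operatorname{ad}L(n)$ raises weights in $R'$ by at least $n$.

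For $N\in\mathbb N$, let $\mathfrak n_N\subset R$ and $\mathfrak n'_N\subset R'$ be the ideals generated by the elements of weight $\geq N$. They are spanned by the monomials whose factors of positive weight have total weight at least $N$. A vector is killed by some $\mathfrak n_N$ if and only if it is killed by $\gamma_m$ for $m\gg0$ and by a power of each $\gamma_m$ with $m>k$. The same holds for $\mathfrak n'_N$ and the $J(m)$.

For $k\ge1$ we identify $R'$ with $R$ by $J(m)=\gamma_m$. For $k=0$ the identification is non-linear and requires a completion.

Let $k=0$. Denote by $\widehat R_m$ the space of possibly infinite $\mathbb C[Z]$-linear combinations of monomials of weight $m$ in the $\gamma_i$, and put $\widehat R=\bigoplus_m\widehat R_m$. Define $\widehat R'$ in the same way over $\mathbb C[J(0)]$. Only finitely many of the monomials of a given weight lie outside $\mathfrak n_N$. Hence $\widehat R$ maps onto each $R/\mathfrak n_N$ and acts on every module in $\mathcal F_0$.

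Put $\theta=t\,\frac{d}{dt}$ and

$$G(t)=\sum_{m\in\mathbb Z}\gamma_mt^{-m},\qquad J(t)=\sum_{m\in\mathbb Z}J(m)t^{-m},$$

$$E(t)=\sum_{m\in\mathbb Z}E_mt^{-m}=\exp\Big(\sum_{m\ne0}\frac{J(m)}{m}t^{-m}\Big).$$

The series $E(t)$ is the oscillator part of the screening current of [AR1]. Consider the substitutions

$$J(t)=Z-\theta\log G(t),\tag{2.1}$$

$$Z=J(0),\qquad G(t)=E(t)/E_0.\tag{2.2}$$

Here $\log G$ is expanded in powers of $G-1$, and $E_0^{-1}$ in powers of $E_0-1$.

**Lemma 2.** *Let $k=0$. The substitutions (2.1) and (2.2) are mutually inverse graded isomorphisms between $\widehat R'$ and $\widehat R$. They induce isomorphisms $R'/\mathfrak n_N'\cong R/\mathfrak n_N$.*

**Proof.** Each variable of weight $m\neq0$ is sent to a series of weight $m$ without constant term. A monomial has only finitely many factorizations, so both substitutions are defined on infinite sums.

Since $-\theta\log E=J(t)-J(0)$ and $E_0$ does not depend on $t$, (2.2) implies (2.1). Conversely, assume (2.1), and let $\ell$ be the coefficient of $t^0$ in $\log G$. Then $E=e^{-\ell}G$. Hence $E_0=e^{-\ell}$, and (2.2) follows.

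A monomial in $\mathfrak n'_N$ has a factor of weight at least $N$. Therefore every monomial of its image lies in $\mathfrak n_N$. The same is true in the other direction, which gives the last claim. ∎

For every $k$ we now write $R_N=R/\mathfrak n_N=R'/\mathfrak n'_N$. All weights of $R_N$ are less than $N$.

On a module in $\mathcal F_0$, define

$$\beta_0=D+\tfrac12Z(Z+1)-\sum_{j\ne0}{:}\gamma_{-j}\beta_j{:}\,.\tag{2.3}$$

The relations of $\mathcal A$ that involve $D$ are equivalent to

$$[\beta_0,Z]=0,\qquad[\beta_0,\gamma_m]=Z\gamma_m,\qquad[\beta_0,\beta_m]=-Z\beta_m\qquad(m\neq0).\tag{2.4}$$

On a module $V\in\mathcal F_k$, define $J(n)$ by (2.1) if $k=0$ and by $J(n)=\gamma_n$ if $k\ge1$. Set

$$L(n)=\sum_{j\in\mathbb Z}{:}\gamma_{n-j}\beta_j{:}\;-\;\begin{cases}\frac12\delta_{n,0}Z(Z+1),&k=0,\\ n\beta_n,&k\ge1.\end{cases}\tag{2.5}$$

For $k\geq1$ this is the realization of [AR1], up to normalization. For $k=0$ we have $L(0)=D$ and $J(0)=Z$.

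**Lemma 3.** *These formulas define a functor $\Phi_k:\mathcal F_k\to\mathcal S_k$.*

**Proof.** We begin with a standard computation. Let $b_n,g_n$ $(n\in\mathbb Z)$ and $z$ be operators whose only non-zero brackets are $[b_n,g_{-n}]=n-z$. Suppose that each vector is killed by $b_n$ and $g_n$ for $n\gg0$. The operators $T(n)=\sum_j{:}g_{n-j}b_j{:}$ satisfy

$$[T(n),g_m]=-(m+z)g_{n+m},\qquad[T(n),b_m]=-(m-z)b_{n+m}.\tag{2.6}$$

It follows that $[T(n),T(m)]=(n-m)T(n+m)$ when $n+m\neq0$. When $m=-n<0$, restoring the normal order adds the term

$$-\sum_{j=-n}^{-1}(j-z)(n+j-z)=\frac{n^3-n}{6}-nz(z+1).$$

Thus the operators $T(n)-\frac12\delta_{n,0}z(z+1)$ satisfy (1.1) with $c_L=2$.

For $k\ge1$ take $b_n=\beta_n$, $g_n=\gamma_n$ and $z=0$. Relations (1.1) and (1.4) for $L(n)=T(n)-n\beta_n$ then follow from (2.6).

For $k=0$ we work on $V\otimes\mathbb C[s,s^{-1}]$. Take $z=Z$ and

$$g_m=s\gamma_m\ \ (m\in\mathbb Z),\qquad b_m=s^{-1}\beta_m\ \ (m\neq0),\qquad b_0=s^{-1}\Big(\beta_0-Zs\frac{d}{ds}\Big).$$

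By (2.4), the operator $\beta_0-Zs\frac d{ds}$ commutes with $b_m$ and $g_m$ for $m\neq0$. Its bracket with $g_0=s$ is $-Zs$. So the required relations hold.

The operators $T(n)$ preserve $V\otimes1$ and act there by the sum in (2.5). This proves (1.1). Since $\gamma_m=g_mg_0^{-1}$, formula (2.6) gives

$$[L(n),G(t)]=(\theta-Z)\big(t^nG(t)\big)+Z\gamma_nG(t).$$

Thus $\operatorname{ad}L(n)$ acts on $R$ as a derivation of weight $n$. It maps $\mathfrak n_{N+|n|}$ into $\mathfrak n_N$, so it may be applied term by term to elements of $\widehat R$. Using (2.1), we obtain

$$[L(n),\log G(t)]=nt^n-t^nJ(t)+Z\gamma_n.$$

Applying $-\theta$ gives $[L(n),J(t)]=\theta(t^nJ(t))-n^2t^n$, which is (1.4).

It remains to check that the module lies in $\mathcal S_k$. If $\mathfrak n_Nv=0$, then $\mathfrak n'_Nv=0$. For $n\gg0$, each product in (2.5) has a factor that kills $v$. The two factors commute except when $k=j=0$, and in that case $\gamma_n\beta_0=(\beta_0-Z)\gamma_n$. Hence $L(n)v=0$ for $n\gg0$. Functoriality is clear from the formulas. ∎

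Let $\mathcal B$ be the associative algebra generated by $R$ and all $\beta_j$, $j\in\mathbb Z$, subject to the commutation relations above. For $k=0$ these include (2.4). The algebra $\mathcal B$ is graded by weight if we put $\operatorname{wt}\beta_j=j+k$. The objects of $\mathcal F_k$ are exactly the $\mathcal B$ modules in which each vector is killed by some $\mathfrak n_N$ and by $\beta_j$ for $j\gg0$. For $k=0$, the operator $D$ is recovered from (2.3).

Similarly, let $\mathcal U$ be generated by $R'$ and all $L(n)$, subject to (1.4) and to (1.1) with $C_L=2$. Objects of $\mathcal S_k$ are $\mathcal U$ modules, and their morphisms are $\mathcal U$-linear.

Fix $N\in\mathbb N$ and put $N'=3N+k$. Consider the cyclic modules

$$Q=\mathcal B\Big/\Big(\mathcal B\mathfrak n_N+\sum_{j\ge2N}\mathcal B\beta_j\Big),\qquad P=\mathcal U\Big/\Big(\mathcal U\mathfrak n'_N+\sum_{n\ge N'}\mathcal UL(n)\Big),$$

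with generators $\mathbf 1_Q$ and $\mathbf 1_P$. Filter them by the number of factors $\beta_j$ and $L(n)$ respectively. For positive $j$ and $n$, the derivations $\operatorname{ad}\beta_j$ and $\operatorname{ad}L(n)$ do not lower weights, so they preserve $\mathfrak n_N$ and $\mathfrak n_N'$. The Poincaré–Birkhoff–Witt theorem therefore gives

$$\operatorname{gr}Q=R_N[\,y_j\mid j<2N\,],\qquad\operatorname{gr}P=R_N[\,x_n\mid n<N'\,],$$

where $y_j$ and $x_n$ are the symbols of $\beta_j$ and $L(n)$.

All weights in the $r$-th filtered piece of $Q$ are less than $N+r(2N+k)$. Hence $Q\in\mathcal F_k$, and $Q$ is a $\mathcal U$ module by Lemma 3. By (2.5), $L(n)$ raises the filtration degree by at most $1$ and the weight by at least $n$. In particular $L(n)\mathbf 1_Q=0$ for $n\ge N'$. We obtain a homomorphism of filtered $\mathcal U$ modules

$$\pi:P\to Q,\qquad\mathbf 1_P\mapsto\mathbf 1_Q.$$

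Again by (2.5), $\operatorname{gr}\pi$ is the homomorphism of $R_N$-algebras given by

$$x_n\mapsto\sum_{j<2N}A_{nj}y_j,\qquad A_{nj}=\begin{cases}\gamma_{n-j},&k=0,\\ \gamma_{n-j}-n\delta_{n,j},&k\ge1.\end{cases}\tag{2.7}$$

The entry $A_{nj}$ has weight $\geq n-j-k$. So the sum in (2.7) is finite, and it is zero for $n\ge N'$.

**Lemma 4.** *The matrix $(A_{nj})_{n,j\in\mathbb Z}$ over $R_N$ has a two-sided inverse $(B_{jn})$ in which $B_{jn}$ has weight $\ge j-n+k$.*

**Proof.** Let $\mathcal M$ be the set of matrices over $R_N$ whose $(n,j)$ entry has weight $\ge n-j$. Such an entry vanishes when $n-j\ge N$. Hence products involve only finite sums, and $\mathcal M$ is an associative algebra. It contains the matrix $A'$ with entries $A'_{nj}=A_{n+k,j}$.

The part of $A'$ with $j\ge n$ is triangular, with the invertible element $\gamma_k$ of weight $0$ on the diagonal. It is inverted in $\mathcal M$ by a geometric series, which is finite in each entry. The remaining entries of $A'$ lie in the ideal $\mathfrak n_1/\mathfrak n_N$, whose $N$-th power is zero. So $A'$ has an inverse $B'\in\mathcal M$. Put $B_{jn}=B'_{j,n-k}$. ∎

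Lift each $B_{jn}$ to an element of $R'$ of weight $\ge j-n+k$, lifting zero to zero. Define the finite sums

$$u_j=\sum_{n<N'}L(n)B_{jn}\in\mathcal U.$$

**Lemma 5.** *The map $\pi$ is surjective. Its kernel is generated by the vectors $u_j\mathbf 1_P$ with $j\ge2N$.*

**Proof.** The symbol of $u_j\mathbf 1_P$ in degree one is $\eta_j=\sum_{n<N'}B_{jn}x_n$. Since $BA=1$ and the sum in (2.7) vanishes for $n\geq N'$, we have

$$\operatorname{gr}\pi(\eta_j)=y_j\quad(j<2N),\qquad\operatorname{gr}\pi(\eta_j)=0\quad(j\ge2N).$$

Since $AB=1$, we have $x_n=\sum_jA_{nj}\eta_j$ for $n<N'$. This sum is finite, so the $\eta_j$ generate $\operatorname{gr}P$ over $R_N$. The $y_j$ are independent variables. It follows that $\operatorname{gr}\pi$ is surjective and that its kernel is the ideal generated by the $\eta_j$ with $j\ge2N$. In particular $\pi$ is surjective.

Let $j\ge2N$. The vector $u_j\mathbf 1_Q$ has zero symbol in degree one, so it lies in $R_N\mathbf 1_Q$. It has weight $\ge j+k\geq N$, and is therefore zero.

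Hence the submodule $P'$ generated by these $u_j\mathbf 1_P$ lies in $\ker\pi$, and

$$\ker(\operatorname{gr}\pi)\subset\operatorname{gr}P'\subset\operatorname{gr}(\ker\pi)\subset\ker(\operatorname{gr}\pi).$$

Thus $P'=\ker\pi$. ∎

**Corollary 6.** *Let $V\in\mathcal F_k$ and $v\in V$. Then $\mathcal Uv=\mathcal Bv$. If $k=0$, then also $U_n(\mathcal L)v=U_n(\mathcal A)v$ for all $n$.*

**Proof.** For large $N$ there is a morphism $Q\to V$ sending $\mathbf 1_Q$ to $v$. So it is enough to treat $v=\mathbf 1_Q$. The first claim is then the surjectivity of $\pi$.

For $k=0$, both $\mathcal L$ and $\mathcal A$ act on $Q$ by homogeneous operators, with weight equal to degree. Each of them generates $Q$ from $\mathbf 1_Q$; for $\mathcal A$ this follows from (2.3). Hence both sides equal the component of $Q$ of weight $n$. ∎

**Corollary 7.** *Let $W\in\mathcal S_k$ and $w\in W$. For large $N$ there is a morphism $\Phi_k(Q)\to W$ sending $\mathbf 1_Q$ to $w$.*

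**Proof.** Choose $N$ so that $\mathfrak n'_Nw=0$ and $L(n)w=0$ for all $n\ge N$. By Lemma 5, it suffices to show that $u_jw=0$ for $j\ge2N$.

If $B_{jn}\ne0$, then $n>j+k-N\ge N$. Therefore

$$u_jw=\sum_{n<N'}[L(n),B_{jn}]\,w.$$

Each commutator is an element of $R'$ of weight $\ge j+k\ge N$, so it kills $w$. ∎

We can now finish (a) and (b). By Corollary 6, the $\mathcal U$ submodules and the $\mathcal B$ submodules of any $V\in\mathcal F_k$ coincide.

The graph of a morphism $\Phi_k(V)\to\Phi_k(V')$ is a $\mathcal U$ submodule of $V\oplus V'$. It is therefore a $\mathcal B$ submodule, so the morphism is $\mathcal B$-linear. Thus $\Phi_k$ is fully faithful. Applied to an identity map, this also shows that $\Phi_k$ is injective on objects.

By Corollary 7, every $W\in\mathcal S_k$ is a quotient of $\Phi_k(V)$, where $V$ is a direct sum of modules of the form $Q$. The kernel is a $\mathcal U$ submodule, hence a $\mathcal B$ submodule. So $W$ acquires the structure of an object of $\mathcal F_k$, which $\Phi_k$ sends to the given $\mathcal L$ module. This proves (a) and (b).

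We turn to (c), with $c_L$ arbitrary. The next two lemmas are variants of results on induced modules in [CG] and [G]. We prove them in the form we need, using the formal derivatives of [B].

For $0\le m\le\infty$, let $\mathfrak q_m\subset\mathcal L$ be the subalgebra spanned by $\mathcal L_0\oplus\mathcal L_+$ and the $I(n)$ with $n\ge-m$.

**Lemma 8.** *Let $k\geq1$, and let $X$ be a $\mathfrak q_m$ submodule of a module $W\in\mathcal S$. Suppose that $J(k)$ is injective on $X$, that $J(n)X=0$ for $n>k$, and that $L(n)X=0$ for $n>m+k$. Then the natural map $\operatorname{Ind}_{\mathfrak q_m}^{\mathcal L}X\to W$ is injective.*

**Proof.** It suffices to show that every non-zero submodule of the induced module meets $X$. Put

$$Y=\operatorname{Ind}_{\mathfrak q_m}^{\mathfrak q_\infty}X=\mathbb C[J(-n)\mid n>m]\otimes X.$$

On $Y$ the operator $J(k)$ is injective, and $J(n)=0$ for $n>k$. Filter $\operatorname{Ind}_{\mathfrak q_m}^{\mathcal L}X$ by the number of factors $L(-n)$, $n>0$. The associated graded space is $\mathbb C[L(-1),L(-2),\dots]\otimes Y$.

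Let $u$ have non-zero symbol $\bar u$ of degree $r>0$. Let $n$ be maximal such that $L(-n)$ occurs in $\bar u$. The operator $J(k+n)$ kills $Y$, so it lowers the filtration degree. For $i\le n$ we have $[J(k+n),L(-i)]=(k+n)J(k+n-i)$, and this kills $Y$ unless $i=n$. So the symbol of $J(k+n)u$ in degree $r-1$ is

$$(k+n)\,J(k)\,\frac{\partial\bar u}{\partial L(-n)}\ne0.$$

Repeating this step, we reach a non-zero vector $u\in Y$.

If $u\notin X$, let $n>m$ be maximal such that $J(-n)$ occurs in $u$. Since $L(k+n)X=0$, the same reasoning gives

$$L(k+n)u=n\,J(k)\,\frac{\partial u}{\partial J(-n)}\neq0.$$

After finitely many such steps we reach a non-zero vector of $X$. ∎

**Lemma 9.** *Every irreducible module $S\in\mathcal S$ belongs to exactly one $\mathcal S_k$.*

**Proof.** The derivation $\operatorname{ad}I(n)$ is locally nilpotent on $U(\mathcal L)$. So for $n>0$ the vectors killed by a power of $J(n)$ form a submodule. Thus $J(n)$ is either injective or locally nilpotent on $S$. By smoothness it is locally nilpotent for large $n$.

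If no $J(n)$ with $n>0$ is injective, then $S\in\mathcal S_0$. Otherwise, let $k\ge1$ be maximal such that $J(k)$ is injective.

Let $X$ be the common kernel of the $J(n)$, $n>k$. It is non-zero, because these operators commute, are locally nilpotent, and almost all kill a given vector. By (1.4), both $X$ and $J(k)X\subset X$ are non-zero $\mathfrak q_\infty$ submodules. By Lemma 8, the modules induced from them both map isomorphically onto $S$. Hence $J(k)X=X$.

So $J(k)$ is bijective on $\operatorname{gr}S=\mathbb C[L(-1),L(-2),\dots]\otimes X$, and therefore on $S$. This shows that $S\in\mathcal S_k$. Uniqueness of $k$ is clear. ∎

**Lemma 10.** *Let $S\in\mathcal S_k$ and $S'\in\mathcal S_{k'}$ be irreducible, with $k\neq k'$. Then every exact sequence $0\to S'\to W\to S\to0$ in $\mathcal S$ splits.*

**Proof.** Suppose that $k'>k$. Then $J(k')$ is bijective on $S'$ and locally nilpotent on $S$. For each $w\in W$ we can find $r$ and $w'\in S'$ with $J(k')^rw=J(k')^rw'$. Hence the submodule of vectors killed by a power of $J(k')$ is a complement to $S'$.

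Suppose that $k>k'$. Now $J(k)$ is bijective on $S$ and locally nilpotent on $S'$. We use an argument of Artin–Rees type.

Choose $w\in W\setminus S'$ whose image in $S$ is killed by all $J(n)$ with $n>k$. The vectors $J(n)w$, $n>k$, lie in $S'$, and almost all of them are zero. After replacing $w$ by $J(k)^rw$ for large $r$, they are all zero.

Choose a finite $m\geq0$ with $L(n)w=0$ for $n>m+k$, and put $X=U(\mathfrak q_m)w$. The elements

$$C_I,\qquad I(n)\ \ (n>k),\qquad L(n)\ \ (n>m+k)$$

span an ideal of finite codimension in $\mathfrak q_m$. This ideal kills $w$, and hence kills $X$. So $X$ is a cyclic module over a finite-dimensional Lie algebra, and is therefore noetherian.

On $X$, the operator $J(k)$ commutes with every basis element of $\mathfrak q_m$ except $L(0)$, and $[L(0),J(k)]=-kJ(k)$. Thus the kernels and images of its powers are $\mathfrak q_m$ submodules. The union of the kernels is $X\cap S'$. Since $X$ is noetherian, $J(k)^r(X\cap S')=0$ for some $r$.

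Put $X'=J(k)^rX\neq0$. If $u\in X$ and $J(k)^ru\in S'$, then $u\in S'$, and so $J(k)^ru=0$. Hence $X'$ embeds in $S$. By Lemma 8, the composition

$$\operatorname{Ind}_{\mathfrak q_m}^{\mathcal L}X'\to W\to S$$

is injective. As $S$ is irreducible, it is an isomorphism, and the sequence splits. ∎

Lemma 9 divides the irreducible objects of the abelian category $\mathcal S$ into classes indexed by $k$. By Lemma 10, there are no extensions between different classes. Induction on length shows that a module of finite length is a direct sum of modules $W_k$ whose composition factors lie in $\mathcal S_k$. Homomorphisms respect this decomposition.

The subcategory $\mathcal S_k$ is closed under extensions in $\mathcal S$, so $W_k\in\mathcal S_k$. It is also closed under direct summands, so a module of finite length in $\mathcal S_k$ has only its $k$-th component. This gives uniqueness and completes the proof of Theorem 1. ∎

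**Remark.** It follows that every irreducible module in $\mathcal S$ comes from a unique irreducible module over $\mathcal A$ or $\mathcal H$. For $k=0$ the two submodule lattices coincide. For $k\geq1$, the subobjects in $\mathcal S_k$ are the $\mathcal L$ submodules stable under $J(k)^{-1}$. We do not assert that every irreducible $\mathcal H$ module in $\mathcal F_k$ remains irreducible over $\mathcal L$.

## 3. Highest weight modules and their extensions.

For $h_I\in\mathbb C$, let $\mathcal N(h_I)$ be the category of modules in $\mathcal S$ in which each vector is killed by $U_n(\mathcal L_+)$ for $n\gg0$ and by a power of $I(0)-h_I$. By the Poincaré–Birkhoff–Witt theorem, one may replace $U_n(\mathcal L_+)$ by $U_n(\mathcal L)$ here. This subcategory of $\mathcal S_0$ contains the highest weight modules with this $h_I$, and all finite iterated extensions of them in $\mathcal S$, including logarithmic ones.

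Put $a=h_I/c_{LI}-1$. We call $h_I$ *resonant* if $a\in\mathbb Z\setminus\{0\}$, and then write $p=|a|$. In the resonant case, let $\mathfrak g$ be the oscillator Lie algebra with basis $d,e,f,z$, where $z$ is central and

$$[d,e]=-pe,\qquad[d,f]=pf,\qquad[e,f]=z.$$

In the non-resonant case, let $\mathfrak g$ be the abelian Lie algebra with basis $d,z$. In both cases $\mathbb C_h$ denotes the one-dimensional module on which $d$ acts as $h$ and the other basis elements act as $0$.

**Theorem 11.** *The category $\mathcal N(h_I)$ is equivalent to the category of $\mathfrak g$ modules $\Omega$ on which $z$ is locally nilpotent, as is $e$ in the resonant case.*

*The $\mathcal L$ module corresponding to $\Omega$ is $F\otimes\Omega$, where $F$ is a graded polynomial algebra with*

$$\operatorname{char}F=\begin{cases}\prod_{j\ge1}(1-q^j)^{-2},&h_I\text{ non-resonant},\\ (1-q^p)\prod_{j\ge1}(1-q^j)^{-2},&h_I\text{ resonant}.\end{cases}$$

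*On it, $L(0)$ acts as the grading operator of $F$ plus $d$, and $I(0)-h_I$ acts as a non-zero multiple of $z$.*

*The Verma module $M(h,h_I)$ corresponds to $\mathbb C_h$ in the non-resonant case. In the resonant case it corresponds to $\mathbb C[f]$, with $e=z=0$ and $d\cdot f^i=(h+ip)f^i$.*

**Proof.** By Theorem 1(a), $\mathcal N(h_I)$ is the category of $\mathcal A$ modules $W$ in which each vector is killed by $U_n(\mathcal A)$ for $n\gg0$ and by a power of $Z-a$.

For $n\ne0,a$, the operator $n-Z$ is invertible on $W$. The pairs

$$(n-Z)^{-1}\beta_n,\quad\gamma_{-n}\qquad(n\neq0,a)$$

therefore generate mutually commuting Weyl algebras. In each pair the member of positive degree is locally nilpotent, and almost all of these members kill a given vector. Let $\Omega$ be their common kernel. Let $F$ be the polynomial algebra in the members of negative degree, graded by $\operatorname{ad}D$.

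We use the algebraic Stone–von Neumann theorem: if $[\partial,x]=1$ and $\partial$ is locally nilpotent on a module, then that module is $\mathbb C[x]\otimes\ker\partial$. Apply it to finitely many pairs at a time, on the common kernel of the positive members of all the other pairs. These kernels exhaust $W$, so $W=F\otimes\Omega$.

The remaining generators of $\mathcal A$ preserve $\Omega$. They give an action of $\mathfrak g$, with $d=D$ and

$$e=\beta_p,\quad f=\gamma_{-p},\quad z=p-Z\qquad\text{if }a=p,$$

$$e=\gamma_p,\quad f=\beta_{-p},\quad z=p+Z\qquad\text{if }a=-p.$$

In the non-resonant case we put $z=Z-a$. Conversely, these formulas make $F\otimes\Omega$ an $\mathcal A$ module of the required kind for every $\Omega$ as in the statement. A morphism commutes with the Weyl algebras, so it has the form $1\otimes\varphi$ with $\varphi$ a morphism of $\mathfrak g$ modules. This proves the equivalence.

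By Theorem 1(a), a vector is killed by $\mathcal L_+$ if and only if it is killed by all $\beta_n,\gamma_n$ with $n>0$. Hence the Verma modules of $\mathcal L$ and of $\mathcal A$ have the same universal property. This gives the last assertion. ∎

The non-zero submodules of $\mathbb C[f]$ are the $f^i\mathbb C[f]$. So $L(h,h_I)=F\otimes\mathbb C_h$ in all cases, and in the resonant case the maximal submodule of $M(h,h_I)$ is generated by the singular vector $f\mathbf 1$. This is Theorem 1 of [B].

**Example.** Let $h_I=0$, so that $a=-1$. Formulas (2.1), (2.3) and (2.5) give $\gamma_{-1}\mathbf 1=-J(-1)\mathbf 1$ and $L(-1)\mathbf 1=(\beta_{-1}+h\gamma_{-1})\mathbf 1$. Hence

$$f\mathbf 1=\Big(L(-1)+\frac{h}{c_{LI}}I(-1)\Big)\mathbf 1,$$

in agreement with [B].

**Corollary 12.** *In the category $\mathcal S$, the space $\operatorname{Ext}^1\big(L(h,h_I),L(h',h_I')\big)$ has dimension*

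- *$2$, if $h_I'=h_I$ is non-resonant and $h'=h$;*
- *$1$, if $h_I'=h_I$ is resonant and $h'-h\in\{0,p,-p\}$;*
- *$0$ in all other cases.*

**Proof.** If $h_I\ne h_I'$, the central element $I(0)$ splits every extension. Otherwise the extension lies in $\mathcal N(h_I)$ and corresponds to a two-dimensional $\mathfrak g$ module.

If $h\ne h'$, then $d$ is diagonalizable and $z=0$. The two eigenspaces can be linked only by $e$ or $f$. This requires $h'-h=\pm p$ and gives one parameter.

If $h=h'$ and $h_I$ is non-resonant, the nilpotent parts of $d$ and $z$ give two parameters. If $h=h'$ and $h_I$ is resonant, then $e=f=0$, because these operators shift the generalized eigenvalues of $d$. Hence $z=[e,f]=0$, and only the nilpotent part of $d$ remains. ∎

**Corollary 13.** *Let $h_I$ be resonant, and let $\mathcal O(h_I)\subset\mathcal N(h_I)$ consist of the modules on which $L(0)$ and $I(0)$ are diagonalizable.*

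*(a) The category $\mathcal O(h_I)$ splits into blocks indexed by the cosets $h+p\mathbb Z$. Each block is equivalent to the category of representations of the quiver*

$$\cdots\rightleftarrows\bullet\rightleftarrows\bullet\rightleftarrows\bullet\rightleftarrows\cdots$$

*in which the left arrows $e$ and the right arrows $f$ satisfy $ef=fe$, and $e$ is locally nilpotent. In particular, all these blocks are equivalent, whatever the values of $h$, $c_L$, $c_{LI}$ and the resonant $h_I$.*

*(b) The modules of finite length in $\mathcal O(h_I)$ with composition factors among $L(h+ip,h_I)$, $1\le i\le r$, form a category equivalent to that of finite-dimensional modules over the preprojective algebra of type $A_r$. It has finite representation type for $r\le4$, is tame for $r=5$, and is wild for $r\ge6$.*

**Proof.** Under Theorem 11, the conditions say that $z=0$ and that $d$ is diagonalizable. Place the eigenspace of $d$ with eigenvalue $h+ip$ at the $i$-th vertex. This gives (a). It is the description of weight modules over the Euclidean algebra $\mathfrak g/\mathbb Cz$ used by Savage [S].

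On $r$ consecutive vertices, $ef=fe$ is the preprojective relation of type $A_r$. The representation types of these algebras are as stated in (b), by [GLS, Proposition 3.3]. ∎

**Corollary 14.** *If $h_I$ is non-resonant, the irreducible modules in $\mathcal N(h_I)$ are the Verma modules. If $h_I$ is resonant, they correspond bijectively to the irreducible modules over the two-dimensional non-abelian Lie algebra $\mathbb Cd\oplus\mathbb Cf$. The one-dimensional modules give the $L(h,h_I)$. All the others give $\mathcal L$ modules on which $L(0)$ has no eigenvector.*

**Proof.** Let $\Omega$ be irreducible. The kernel of $z$ is a non-zero submodule, so $z=0$. This settles the non-resonant case. In the resonant case the kernel of $e$ is then a non-zero submodule, so $e=0$.

If $L(0)$ has an eigenvector in $F\otimes\Omega$, then $d$ has an eigenvector $v\in\Omega$. Then $\Omega=\mathbb C[f]v$. The submodule $f\mathbb C[f]v$ does not contain $v$, so it is zero, and $\dim\Omega=1$. ∎

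The irreducible modules over the two-dimensional non-abelian Lie algebra were classified by Block [Bl].

**Example.** For resonant $h_I$, take $\Omega=\mathbb C[d]$ with $e=z=0$ and $f\cdot g(d)=g(d-p)$. No non-zero proper ideal of $\mathbb C[d]$ is stable under this shift. Thus $F\otimes\Omega$ is an irreducible $\mathcal L$ module. The subalgebra $\mathcal L_+$ acts on it locally nilpotently, but it is not a highest weight module.

For $h_I=2c_{LI}$ the existence of such a module can be checked directly. In this case $[L(1),I(-1)]$ acts as zero. So $\mathbb C[d]$ is an irreducible $\mathfrak q_1$ module, with $\mathcal L_+$ acting as $0$, $L(0)$ as $d$, and $I(-1)$ as $f$. Every irreducible quotient of the induced $\mathcal L$ module contains $\mathbb C[d]$.

**Remark.** Theorem 1(ii) of [MZ] (we refer to the arXiv version) states that an irreducible module on which all positive root vectors are locally nilpotent is a highest weight module. The Lie algebras listed there include $\mathcal L$. The example shows that the resonant values at level zero must be excluded. The proof in [MZ] uses the irreducibility of Verma modules for generic $h$, whereas $M(h,h_I)$ is reducible for every $h$ when $h_I$ is resonant.
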